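\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dynamical Exponent 3/2 for Mean-Field Directed Percolation Depinning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamical exponent $z$ of directed percolation depinning has been identified with the shortest path exponent of isotropic percolation, which gives $z=2$ in mean-field theory. We solve the mean-field dynamics and prove that a critical avalanche covers a distance $r$ in a time proportional to $r^{3/2}$, with an exact amplitude. In every dimension, the same law holds on a lattice with large interaction range $R$, at its true threshold, for $1\ll r\ll\ln^2R$ in units of the range. We find this threshold and the crossover function to leading order. We also prove that there is no finite dimension in which the mean-field avalanche law stays exact as $r\to\infty$.
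\end{abstract}

\maketitle

A front driven through a frozen random medium stays pinned until the driving force reaches a threshold. Near the threshold it advances by avalanches. When growth along the driving direction is favored, as in the wetting of paper, the standard description is directed percolation depinning (DPD) \cite{dpd}, the class of the Kardar-Parisi-Zhang equation with quenched noise \cite{review}.

The dynamics of an avalanche is summarized by the exponent $z$ in
\begin{equation}
t\sim r^{z},
\label{defz}
\end{equation}
where $t$ is the time it takes to cover a lateral distance $r$. Havlin, Amaral, Buldyrev, Harrington, and Stanley \cite{havlin} observed that a large avalanche in $(d+1)$ dimensions is much wider than it is tall. They inferred that $z$ equals the shortest path exponent $d_{\min}$ of isotropic percolation in $d$ dimensions. The mean-field value would then be $z=2$, and mean-field dynamics would be exact for $d\ge6$.

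This identification has been disputed on numerical and heuristic grounds \cite{mukerjee}. Recent simulations give $z=1.182(4)$ for $d=2$ \cite{tajuelo}, compared with $d_{\min}\simeq1.13$. For the Cayley tree, Buldyrev {\it et al.} \cite{cayley} found an essential singularity in the order parameter and suggested that there is no finite upper critical dimension. Later work on high dimensions kept the percolation picture of the dynamics \cite{gat}.

In this Letter we prove that the mean-field exponent in (\ref{defz}) is $3/2$. Thus $z\ne d_{\min}$ in the limit where both can be calculated, even though the avalanches are asymptotically flat. We extend the solution to critical lattices of any dimension, over a range of scales that diverges with the interaction range. We do not determine the exponent as $r\to\infty$ on a fixed lattice.

Our tools come from the theory of branching random walks killed at a wall \cite{kesten,biggins}. The moving barrier and the second moment method used below were developed to find the lifetime of such walks \cite{lifetime}. We apply them to motion along the wall, and to lattices with loops. The closest result we know on transverse motion is that of Kim and Zeitouni \cite{kim}, who found the shape of the front of a free branching Brownian motion at a fixed time. Our threshold shift has the form discovered by Brunet and Derrida for the speed of noisy fronts \cite{bd}.

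In the range-$R$ DPD model, the cells are the points $(x,h)$ of $\mathbb Z^d\times\mathbb Z$, and the cells with a given $x$ form a {\it column}. Let $N=(2R+1)^d$. From $(x,h)$, one-way channels lead to $(y,h)$ and to $(y,h+1)$ for each $y$ with $|y-x|_\infty\le R$. Each channel is open, independently, with probability $q=F/N$. In one time step, fluid crosses all open channels that leave wet cells. Overhangs are then eroded, so that every cell under a wet cell becomes wet. The channels within one horizontal layer form a spread-out isotropic percolation model.

We call the interface {\it pinned} if, starting from the wet half-space $h\le0$, every column almost surely stops at a finite height. The threshold $F_c$ is the supremum of the $F$ for which this happens. An {\it avalanche} starts from the cell $(0,0)$, or from a spike of wet cells in its column, and uses only cells with $h\ge0$.

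The mean-field model is the {\it tree} obtained by suppressing loops: each channel leads to a column of its own, with fresh disorder, which keeps $x$ as a label. The nearest-neighbor rule of Ref.~\cite{havlin} also defines a tree. There a column entered at height $h$ has one channel to the cell above, and $2d$ lateral channels from each of its wet cells. Each is open with probability $q=F=1-p$, where $p$ is the density of blocked cells. Our results for the tree cover both rules.

Put $g=2$ for the range-$R$ rule and $g=2d$ for the nearest-neighbor rule, and define
\begin{equation}
e^{\theta}=1+\sqrt g,\qquad F_0=e^{-2\theta},\qquad
\kappa^2=\frac{2\pi^2\theta^2}{\sqrt g}.
\end{equation}
Lateral Euclidean distances are measured in units of $s$. For the two rules, $s^2=R(R+1)/3$ and $s^2=\sqrt g/[d(1+\sqrt g)]$, respectively. The threshold of the tree is $F_0$ \cite{biggins}. For $F\ge F_0$ write
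\begin{equation}
\epsilon=\ln\frac F{F_0}=\frac{\kappa^2}{2\ell^2},\qquad
k(w)=\kappa\sqrt{w^{-2}-\ell^{-2}},
\end{equation}
with $\ell=\infty$ at $F=F_0$. Given $C<\ell$, put $u=C/\ell$ and
\begin{align}
r&=\int_0^C\frac{dw}{k(w)}=\frac{\ell^2}{\kappa}\Big(1-\sqrt{1-u^2}\Big),\label{r}\\
T&=\int_0^C\frac{dw}{k(w)^2}=\frac{\ell^3}{\kappa^2}\big(\operatorname{artanh}u-u\big).\label{T}
\end{align}

We prove four statements, for any fixed $d\ge1$. In the first two, $C\to\infty$ with $C\le u_0\ell$ for a fixed $u_0<1$. They hold on the tree, and they hold on the range-$R$ lattice if also $C\le u_0\ln N$.

(A) {\it Start from a spike of height $\lfloor C/\theta\rfloor$. With probability tending to one, the avalanche has height $[1+o(1)]C/\theta$ and lateral radius $[1+o(1)]r$, and it first attains its radius at time $[1+o(1)]T$.}

(B) {\it Start from a single cell. The avalanche reaches distance $r$ with probability $e^{-[1+o(1)]C}$. Given this event, with probability tending to one, it first does so at time $[1+o(1)]T$, and its height is at most $[1+o(1)]C/\theta$.}

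(C) {\it On the range-$R$ lattice, as $R\to\infty$,}
\begin{equation}
\ln\frac{F_c}{F_0}=[1+o(1)]\,\frac{\kappa^2}{2\ln^2N}.
\label{shift}
\end{equation}

(D) {\it On any fixed lattice, with either rule, let $\Pi(\rho)$ be the probability that a single-cell avalanche leaves the cube $[-\rho,\rho]^{d+1}$, in lattice units. At $F=F_c$ there is $c>0$ such that $\Pi(\rho)\ge c\rho^{-6d-3}$ for all large $\rho$.}

For $u\to0$, Eqs.~(\ref{r}) and (\ref{T}) become $r=C^2/2\kappa$ and $T=C^3/3\kappa^2$. Hence
\begin{equation}
T=\sqrt{\frac{8}{9\kappa}}\;r^{3/2},\qquad C=\sqrt{2\kappa r}.
\label{main}
\end{equation}
On the critical tree, therefore, $z=3/2$, and the height of an avalanche scales with exponent $\alpha=1/2$. By (A), this is the typical response to a large perturbation. Above threshold, the crossover at $u\sim1$ defines the lengths $\xi_\parallel\sim\epsilon^{-1}$ and $\xi_\perp\sim\epsilon^{-1/2}$.

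On the lattice at its own threshold, (C) gives $\ell=[1+o(1)]\ln N$. Then (\ref{main}) holds for $1\ll r\ll\ln^2N$, and (\ref{r}) and (\ref{T}) hold up to any fixed fraction, less than one, of $r_*=\kappa^{-1}\ln^2N$. Table~\ref{tab} compares these results with percolation.

\begin{table}
\caption{Mean-field percolation and mean-field DPD. The first four rows refer to the tree, and the last two to lattices of large range. The percolation entries are known \cite{perc}. The DPD probability is given to leading order in the exponent.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Percolation & DPD\\ \hline
Time to reach $r$ & $r^2$ & $r^{3/2}$\\
Probability to reach $r$ & $r^{-2}$ & $e^{-\sqrt{2\kappa r}}$\\
Height & -- & $r^{1/2}$\\
$\xi_\parallel$ & $\epsilon^{-1/2}$ & $\epsilon^{-1}$\\
Threshold shift & $O(1/N)$, $d>6$ & $\kappa^2/(2\ln^2N)$\\
Tree law as $r\to\infty$ & $d>6$ & no $d$\\
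\end{tabular}
\end{ruledtabular}
\end{table}

The reason for the difference is that height cannot be neglected, however flat the avalanche is. A cell at height $w/\theta$ has roughly $e^w$ descendants, so some of them can follow very unlikely trajectories. Moving sideways at speed $v$ below that height uses up $w$ at the rate $[v^2+k(w)^2]/2$. The distance gained per unit of $w$ is largest for $v=k(w)$, and this choice gives (\ref{r}) and (\ref{T}).

To turn this picture into a proof, we count paths. A {\it path} is a sequence of channels, each starting at or below the end of the previous one, in the same column. A cell is wet at time $n$ exactly when it lies at or below an initially wet cell, or the end of an open path of at most $n$ channels from such a cell. A shortest such path repeats no channel, so only paths without repeated channels need be considered. We give a path of length $n$ the {\it weight} $q^n$, which is then the probability that it is open.

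Let $j$ be the change of height between the ends of consecutive channels. Summing over the possible next channels gives, for both rules,
\begin{equation}
\sum q\,e^{\theta j}=F\Big[e^\theta+\frac{g}{1-e^{-\theta}}\Big]=e^{\epsilon}.
\end{equation}
The numbers $qe^{\theta j-\epsilon}$ are thus the step probabilities of a random walk $(X_n,S_n)=(x_n/s,\theta h_n)$. For any function $f$ of the path,
\begin{equation}
\sum_{\text{paths}}q^nf=e^{\epsilon n}\big\langle e^{S_0-S_n}f\big\rangle .
\label{many}
\end{equation}

Our $\theta$ minimizes the bracket above, so the steps of $S$ have mean zero. A second derivative shows that their variance is $\kappa^2/\pi^2$. The steps of $X$ are bounded uniformly in $R$, have unit covariance matrix, and are uncorrelated with those of $S$. For the range-$R$ rule, $X$ is independent of $S$, and each step lands in a prescribed column with probability at most $1/N$.

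Let $Y_n$ be the component of $X_n-X_0$ along a fixed unit vector, and let $E_n$ be the event that $S_0,\dots,S_n\in[0,w]$. We need two estimates of Mogul'skii's type \cite{mogulskii}. For any $\eta>0$ and $B$ there is $A$ such that, for $w\ge A$ and $0\le k\le B/w$,
\begin{align}
\langle e^{kY_n};E_n\rangle&\le Ae^{n[k^2-(\kappa^2-\eta)/w^2]/2},\label{up}\\
P(E_n,\,S_n\in J,\,Y_n\ge kn)&\ge A^{-1}e^{-n[k^2+(\kappa^2+\eta)/w^2]/2}.\label{low}
\end{align}
The first holds for all $n$ and $S_0$. The second holds for $n\ge w^2$, $S_0\in[\eta w,(1-\eta)w]$, and any interval $J\subset[0,w]$ of length at least $\eta w$.

To derive them, consider a block of $mw^2$ steps with $m$ fixed. As $w\to\infty$, the rescaled pair $(Y,S)$ converges to two independent Brownian motions. Exponential moments of $Y/w$ converge too, since the steps are bounded. The lowest Dirichlet eigenvalue of an interval and the Gaussian tail show that the limiting left sides are at most $e^{m(k^2w^2-\kappa^2)/2+o(m)}$ and at least $e^{-m(k^2w^2+\kappa^2)/2-o(m)}$, respectively. Now fix $m$ large and multiply over blocks. For (\ref{low}), use blocks of $mw^2$ to $2mw^2$ steps and return to the middle third of the strip between them. If $n<mw^2$, use one block and absorb the cost in $A$.

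In particular, if $w/\ell$ is bounded away from one, (\ref{up}) gives
\begin{equation}
e^{\epsilon n}P(E_n)\le Ae^{-cn/w^2}.
\label{green}
\end{equation}
Here and below, $A$ and $c$ denote positive constants.

We first prove the upper bounds in (A) and (B). Take $C'=\text{const}\times C$, with $C'/\ell$ bounded away from one. For $|b|\le1/C$, let $k_b(w)=b+\sqrt{b^2+k(w)^2}$. This is the positive root $k$ of $\epsilon-bk+k^2/2=\kappa^2/2w^2$. We claim that, for any fixed $\eta>0$, the avalanche contains an open path with
\begin{equation}
Y_n-bn\ge\int_0^{C'}\frac{dw}{k_b(w)}+\eta C^2
\label{far}
\end{equation}
with probability at most $e^{S_0-C'+o(C)}$.

Fix a large integer $M$. For $i=1,\dots,M$ put
\[
w_i=\frac{M-i+1}{M}\,C',\qquad \Delta_i=\frac{C'}{Mk_b(w_i)}.
\]
Cut a path into successive stages, ending stage $i$ when $Y_n-bn$ has grown by at least $\Delta_i$ during that stage. Stop the path as soon as $S>w_i$ in some stage $i$, its first instant included. Otherwise stop it at the end of stage $M$. The function $1/k_b$ is monotone and $O(C)$, so $\sum\Delta_i$ differs from the integral in (\ref{far}) by $O(C^2/M)$. Overshoots are bounded. For large $M$, every path obeying (\ref{far}) is therefore stopped.

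Apart from the factor $e^{S_0-S_n}$, a completed stage $i$ contributes to (\ref{many}) at most
\[
e^{-k\Delta_i}\sum_n e^{(\epsilon-bk)n}\langle e^{kY_n};E_n\rangle ,
\]
with $w=w_i$ and any $k\ge0$. If $k$ is a fixed fraction, less than one, of $k_b(w_i)$, the sum is $O(C^2)$ by (\ref{up}). Letting the fraction approach one, the stage contributes at most $e^{-C'/M+o(C)}$. An unfinished stage contributes $O(C^2)$ by (\ref{green}).

A path stopped above $w_i$ has completed $i-1$ stages and has $e^{-S_n}\le e^{-w_i}$. Since $w_i+(i-1)C'/M=C'$, these paths have total weight at most $e^{S_0-C'+o(C)}$. So do the paths that complete all $M$ stages, since $S_n\ge0$. This proves the claim.

Finitely many unit vectors suffice to approximate $|X_n|$ by a component $Y_n$ to any fixed relative accuracy. Taking $b=0$ and $C'/C$ close to one then gives the upper bounds on the radius in (A) and on the probability in (B). Equations (\ref{many}) and (\ref{green}) also show that $S$ ever exceeds $C'$ with probability $O(C^2)e^{S_0-C'}$.

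To locate the time, fix $\delta>0$. Consider a path with $|X_n|\ge(1-\eta)r$ and $|n-T|\ge\delta T$. Take $|b|=\beta/C$, with $b$ of the same sign as $T-n$. For one of finitely many unit vectors,
\[
Y_n-bn\ge r-bT+\beta\delta T/C-2\eta r .
\]
On the other hand, $1/k_b\le1/k-b/k^2+b^2/2k^3$. With $C'=(1+\eta)C$, the right side of (\ref{far}) is thus at most
\[
r-bT+O\big((\beta^2+\eta)C^2\big).
\]
Since $T\ge C^3/3\kappa^2$, the path obeys (\ref{far}) if we choose first $\beta$ and then $\eta$ small. Such a path is therefore present with probability at most $e^{S_0-(1+\eta)C+o(C)}$.

For the spike, these bounds on the wrong time and on excess height tend to zero. For the single cell, they are exponentially smaller than $e^{-C}$. To finish (A) and (B), it remains to show that the stated distances are reached.

For the case of a single cell, use the same $w_i$ with $C'=C$, and put $n_i=\lceil C/[Mk(w_i)^2]\rceil$ and $J=[C/3M,2C/3M]$. Call a path {\it good} if it does the following. It first climbs one level per step until $S\in J$, arriving with $Y\ge0$. Then, for $i=1,\dots,M$, it takes $n_i$ steps with $\theta\le S\le w_i$, increases $Y$ by at least $k(w_i)n_i$, and ends with $S\in J$. It never visits a column twice.

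A good path has length $n=O(C^3)$. It reaches distance $r$, because $\sum_iC/[Mk(w_i)]$ is an upper Riemann sum for (\ref{r}). By (\ref{up}) and (\ref{low}), each stage contributes $e^{-n_ik(w_i)^2+o(C)}=e^{-C/M+o(C)}$. The climb and the factor $e^{-S_n}$ cost $e^{-O(C/M)}$. On the lattice, the paths that revisit a column have weight at most $An^2/N$, which is negligible for large $M$ because $e^C\le N^{u_0}$. The number $Q$ of open good paths thus has mean
\begin{equation}
\langle Q\rangle\ge e^{-C-O(C/M)}.
\label{first}
\end{equation}

Now suppose that a good path $\gamma$ is open. The conditional probability that another good path is open is the weight of its channels outside $\gamma$. That path alternates between {\it runs} along $\gamma$ and {\it excursions} off it. Since $\gamma$ leaves each column only once, a run is a segment of $\gamma$, and there are at most $n^2$ choices for it.

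An excursion followed by a given run goes from a given cell to a given column. On the tree there are none. On the lattice, by (\ref{many}) and (\ref{green}), their total weight is at most $Ane^C/N$. Allowing for an initial run, everything before the final excursion therefore has weight at most
\begin{equation}
(n+1)\sum_{j\ge0}\big(An^3e^C/N\big)^j=e^{o(C)}.
\label{loops}
\end{equation}
If the final excursion begins in stage $i$, it starts at $S\le w_i$ and must complete $M-i$ further stages. Its weight is at most $e^{w_i-(M-i)C/M+o(C)}=e^{C/M+o(C)}$. The same bound holds if it begins during the climb. Hence $\langle Q^2\rangle\le\langle Q\rangle e^{C/M+o(C)}$, and
\[
P(Q>0)\ge\frac{\langle Q\rangle^2}{\langle Q^2\rangle}\ge e^{-C-O(C/M)}.
\]
Letting $M\to\infty$ proves (B).

For the case of a spike, we first give up a little height to obtain many starting points. Fix a small $\eta$ and a large integer $j_0$. Given $2^t$ unexamined wet columns, examine the channels leaving the top $j_0$ wet cells of each. By Chebyshev's inequality, at least $2^{t+1}$ are open, except with probability $O(2^{-t}/j_0)$. Keep $2^{t+1}$ of them at random and repeat.

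After $\lfloor\eta C/\theta j_0\rfloor$ rounds we have $K=e^{cC+O(1)}$ {\it seeds}, with probability $1-O(1/j_0)$. These are columns within distance $O(C)$ of the origin, wet up to $S\ge(1-\eta)C$. For large $j_0$, the constant $c$ is so small that $K^2/N$ and $Ke^C/N$ are bounded by a negative power of $N$. On the lattice, the columns kept are then all distinct, except with probability $O(K^2/N)$.

Define good paths as before, with $C$ replaced by $(1-\eta)C$. Omit the climb, start from any seed at $S=(1-1/2M)w_1+O(1)$, and forbid entry to the $O(K)$ columns already kept. On the lattice, the restrictions on columns remove a weight of at most $Ae^Cn(n+K)/N$ per seed. For large $M$ this gives $\langle Q\rangle\ge Ke^{-O(C/M)}$.

Given that $\gamma$ is open, the good paths that share a channel with it still have total weight at most $e^{C/M+o(C)}$. The only change in (\ref{loops}) is a factor $K$ for a first excursion that starts at another seed, and $Kn^3e^C/N\to0$. Paths sharing no channel are independent. So, for large $M$, the variance of $Q$ is $o(\langle Q\rangle^2)$, and $Q>0$ with probability tending to one. The radius is then at least $[1-O(\eta)]r$. Since $j_0$ is arbitrarily large and $\eta$ arbitrarily small, (A) follows.

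We turn to the lattice threshold. We need a criterion for pinning, which is a height-weighted form of Hammersley's criterion \cite{hammersley}. Regard erosion as a sequence of unit downward moves. Let $D$ be a set of cells containing the origin. Release fluid at the origin, with no floor, and stop it as soon as it leaves $D$. Let $P_D(v)$ be the probability that it reaches the cell $v$. For $\mu>0$ put
\begin{equation}
\Phi=\sum_{v\notin D}P_D(v)e^{\mu h(v)},
\end{equation}
and let $\Psi$ be the same sum over $v\in D$. If $\Phi<1$ and $\Psi<\infty$, the interface is pinned.

To see this, cut a self-avoiding route of the fluid each time it leaves the copy of $D$ placed at the previous cut. The pieces use disjoint sets of channels, or of unblocked cells. By the van den Berg--Kesten inequality \cite{bk}, increasing events occur disjointly with probability at most the product of their probabilities. Summing over the cuts gives
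\[
\sum_vP(0\to v)e^{\mu h(v)}\le\frac{\Psi}{1-\Phi}.
\]
By translation invariance, the wet half-space reaches a given cell at height $h>0$ with probability at most $e^{-\mu h}\Psi/(1-\Phi)$. This tends to zero as $h\to\infty$.

For the lower bound in (C), write $L=\ln N$, fix a small $a>0$, and take $\ell=(1+4a)L$. Let $D$ be the slab $-(1+2a)L\le\theta h\le aL$, and let $\mu=(1-a)\theta$. The slab is narrow enough for (\ref{green}) to apply. With (\ref{many}), this shows that $\Psi<\infty$, and that exits through the top contribute $O(L^2)e^{-a^2L}$ to $\Phi$.

At the bottom, each wet column has only one exit cell, and its factor $e^{\mu h}$ is at most $N^{-(1-a)(1+2a)}$. At most $NL^{4d}$ columns can be reached with $L^4$ channels. Longer paths in the slab have total weight at most $AN^2\sum_{n>L^4}e^{-cn/L^2}=o(1)$. Since $(1-a)(1+2a)>1$, we get $\Phi\to0$. Hence $\ln(F_c/F_0)\ge\kappa^2/[2(1+4a)^2L^2]$ for large $N$.

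For the upper bound in (C), take
\[
w=(1-10a)L,\qquad n=\lceil L^3\rceil,\qquad
\epsilon=\frac{\kappa^2}{2w^2}+\frac{3a}{L^2}.
\]
By (\ref{up}), $e^{\epsilon n'}P(E_{n'})\le N^{3a+o(1)}$ for all $n'\le n$. By (\ref{low}), this value is attained at $n'=n$ by walks that start in the middle of the strip and end in any prescribed window of length $aL$.

Introduce blocks $(i,m)$, with $m\ge0$ and $i+m$ even. Let $B_i$ be the lateral cube of side $\sqrt n$ centered at $(i\sqrt n,0,\dots,0)$, and let $h_m=m\lfloor aL/\theta\rfloor$. Block $(i,m)$ occupies the concentric cube of side $5\sqrt n$ and the strip $|S-\theta h_m|\le w/2$. It is {\it supplied} if it has $K=\lceil\sqrt N\rceil$ seeds. These are now columns in $B_i$, wet up to $h_m$, whose channels in the strip have not been examined. The wet half-space supplies block $(0,0)$.

We process supplied blocks one at a time, in order of increasing $m$. A path is {\it admissible} if it starts from a seed at height $h_m$, has length at most $n$, stays in the block, and repeats no column. It must also never enter a seed, or a column reached by an earlier block whose indices both differ from $(i,m)$ by at most $10/a$. We examine only channels that extend open admissible paths. We abandon the block once it has reached $N^{1-a}$ columns. Admissible paths then use only fresh disorder. Only $O(N^{1-a})$ columns are forbidden, so the walk $X$ avoids them, and its own past, with probability $1-o(1)$.

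Let $Q$ count the open admissible paths of length $n$ that end in $B_{i+1}$ with $aL\le S-\theta h_m\le2aL$. The lateral conditions have probability bounded away from zero, by the Brownian limit. Equation (\ref{many}) then gives the following weights, up to factors $N^{o(1)}$ and whatever the earlier history.

(i) The paths counted by $Q$ have weight at least $KN^{3a}e^{-2aL}=N^{1/2+a}$.

(ii) All admissible paths together have weight at most $KN^{3a}e^{w/2}=N^{1-2a}$. Those of positive length that end in a given column have weight at most $N^{-2a}$.

(iii) Excursions from a given cell to a given column have weight at most $N^{3a}e^{w}/N=N^{-7a}$.

(iv) Excursions from a given cell to the final window have weight at most $N^{3a}e^{w/2}=N^{1/2-2a}$.

By (ii), the block is abandoned with probability $o(1)$. Now condition on a counted path $\gamma$ being open, and decompose as in (\ref{loops}). By (ii)--(iv), the counted paths that share a channel with $\gamma$ have weight at most $N^{1/2-2a+o(1)}$. By (i) and Chebyshev's inequality, $Q\ge\langle Q\rangle/2$ with probability $1-o(1)$.

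Any other admissible path to the last column of $\gamma$ contains at least one excursion, and all its excursions end in prescribed columns. By (ii) and (iii), such paths have total weight $o(1)$. By Markov's inequality, with probability $1-o(1)$, at least $\langle Q\rangle/3\ge K$ counted paths end in columns that no other open admissible path reaches. These columns are unexamined, and they are forbidden to later nearby blocks. They therefore supply block $(i+1,m+1)$. The same argument supplies $(i-1,m+1)$.

Each supplied block thus supplies both of its successors with conditional probability $1-o(1)$. The supplied blocks dominate a cluster of oriented site percolation with density close to one. Such a cluster returns to $i=0$ infinitely often with positive probability \cite{durrett}. Some column in $B_0$ then grows without bound, so the interface is not pinned. Letting $a\to0$ in the two bounds proves (C).

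The pinning criterion also gives (D). For an integer $\rho$, let $D$ be the box $|x|_\infty\le\rho^2$, $-\rho<h\le\rho$, and choose $e^{\mu\rho}=\rho^{2d+1}$. Start an avalanche from each cell of $D$, with its floor at the level of that cell. Except with probability $|D|\,\Pi(\rho)$, each stays within $\rho$ lattice spacings of its starting cell in every coordinate.

Assume that they all do, release fluid at the origin, and lower the floor one level at a time. Each lowering adds exactly the avalanches started from the newly exposed cells under the wet columns. The lateral radius thus grows by at most $\rho$ per level, and the height never exceeds $\rho$. The fluid can leave $D$ only through the bottom.

The bottom contributes $O(1/\rho)$ to $\Phi$. There are $O(\rho^{2d+1})$ other exit cells. Each has $e^{\mu h}=O(\rho^{2d+1})$ and is reached with probability at most $|D|\,\Pi(\rho)$. Hence
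\[
\Phi\le O(1/\rho)+O(\rho^{6d+3})\,\Pi(\rho).
\]
Since $D$ is finite, $\Phi$ is continuous in $F$. If $\Phi<1$ at $F_c$, the interface would be pinned slightly above $F_c$. So $\Phi\ge1$, and (D) follows.

These results bear on the upper critical dimension. In spread-out percolation with $d>6$, the threshold differs from that of the tree by $O(1/N)$, and the power laws of the tree hold at all distances \cite{perc}. In DPD the shift (\ref{shift}) is logarithmic, and nothing in it changes at $d=6$. Moreover, $\Pi(\rho)\le e^{-c\sqrt\rho}$ on the critical tree, by the upper bounds above, whereas (D) gives a power-law lower bound on every lattice. So there is no dimension above which critical DPD avalanches follow the mean-field law. This establishes, for avalanches, the suggestion of Ref.~\cite{cayley}.

Two limits of the result should be noted. First, we use definition (\ref{defz}), which is the analog of the definition of $d_{\min}$. The simulations of Ref.~\cite{havlin} used instead the radius of gyration of the cells wetted at time $t$. On the range-$R$ tree, lateral steps are independent of heights, so these cells have mean square distance exactly $d\,t$ from the origin. That average gives the exponent $2$. In percolation it is comparable to the squared distance covered. In mean-field DPD it is not, since in (A) a typical cell has moved only a distance of order $r^{3/4}$ when the avalanche reaches $r$. Second, our lattice solution stops at $r_*$. We do not claim that $z=3/2$ beyond that scale, and we do not exclude that the asymptotic exponent approaches or equals $2$ in high dimensions for some other reason.

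In summary, we have solved the mean-field dynamics of DPD and found $z=3/2$, whereas $d_{\min}=2$. The solution, including its amplitude and crossover function, holds on critical lattices of large range in every dimension, up to distances of order $\ln^2N$. The mean-field avalanche law is not asymptotically exact in any finite dimension.

\end{document}
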